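\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb E}
\renewcommand{\P}{\operatorname{\mathbb P}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\cP{\mathcal P}
\def\cD{\mathcal D}
\def\cZ{\mathcal Z}
\def\bv{\mathbf v}
\def\bZ{\mathbf Z}
\def\one{\mathbf 1}

\title[The entropy threshold for random polynomials over finite fields]{The entropy threshold for universality of factors of random polynomials over finite fields}
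\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f=\sum_{i=0}^n\varepsilon_ix^i\in\F_q[x]$ have independent coefficients with a common non-degenerate law $\mu$ of Shannon entropy $H(\mu)$. We show that the irreducible factors of $f$ of degree at most $N$, with their multiplicities, approach in total variation the independent model that describes a uniform polynomial if and only if $N\log q=o(nH(\mu))$. The field and the measure may depend on $n$. He, Pham and Xu had proved universality of the factor counts with multiplicity for $N\leq n^{1/13-\delta}$ and primes $q\leq\exp(n^{1/13})$. Our proof combines a sum-product estimate for $\F_p[x]$-modules with an induction on scales and a sieve. It also shows, for every prime $p$ and most multipliers, that the $ax+b$ process on $\F_p$ mixes in $O(\log p)$ steps.
\end{abstract}

\maketitle

\section{Introduction}
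Let $\overline f$ be a uniformly random monic polynomial of degree $n$ over $\F_q$, where $q$ is a power of a prime $p$. Its small irreducible factors occur almost independently of one another \cite{ABT93}. He, Pham and Xu \cite{HPX23} showed that much of this picture persists for
\[
f(x)=\sum_{i=0}^n\varepsilon_ix^i,
\]
where the $\varepsilon_i$ are independent with a common law $\mu$ that may be far from uniform. Their results concern the numbers of factors of each degree, up to a small power of $n$. They identify degree $n^{1/2}$ as the limit of their method and ask for results beyond it.

In this paper we determine exactly when the small factors of $f$ are universal. There is a natural obstruction. The polynomial $f$ has entropy about $nH(\mu)$, while specifying one factor of degree $N$ takes entropy about $N\log q$. We prove that this is the only obstruction, for every finite field.

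\subsection{The uniform model}
We call a monic irreducible polynomial $P\neq x$ in $\F_q[x]$ a \emph{prime}. The factor $x$ is left out because its multiplicity depends on $\mu(0)$. Put $|D|=q^{\deg D}$, and let $v_P(g)$ be the multiplicity of $P$ in $g$, with $v_P(0)=\infty$. Let $Z_P$ be independent geometric variables with $\P(Z_P\geq m)=|P|^{-m}$. For an integer $N\geq1$, set
\[
\bv_N(g)=(v_P(g))_{\deg P\leq N},\qquad \bZ_N=(Z_P)_{\deg P\leq N}.
\]
Arratia, Barbour and Tavar\'e \cite{ABT93} developed the approximation of $\bv_N(\overline f)$ by $\bZ_N$ in total variation, and also showed that the normalized degrees of the large factors converge to the Poisson--Dirichlet process. We will not need their estimates, since the uniform model is a special case of our upper bound.

Let $N_i(g)$ be the number of distinct primes of degree $i$ dividing $g$, and let $N_i'(g)$ count them with multiplicity. For $i\leq N$, both are functions of $\bv_N(g)$.

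\subsection{Main results}
Put
\[
\eta=1-\max_V\mu(V),\qquad H=H(\mu)=\sum_{a\in\F_q}\mu(a)\log\frac1{\mu(a)},
\]
where $V$ runs over the proper affine $\F_p$-subspaces of $\F_q$. For $q=p$ these are just the points. As in \cite{HPX23}, the parameter $\eta$ measures non-degeneracy. There it is bounded below by a constant, while here it may tend to zero.

\begin{theorem}\label{thm:threshold}
Fix $\kappa>0$. Let $q$, $\mu$ and $N$ depend on $n$ in any way, subject to $\eta\geq n^{-1+\kappa}$. Then, as $n\to\infty$,
\[
d_{TV}(\bv_N(f),\bZ_N)\to0\qquad\text{if and only if}\qquad N\log q=o(nH(\mu)).
\]
If $N=o(n)$, the same equivalence holds with $\bv_N(\overline f)$ in place of $\bZ_N$.
\end{theorem}

For example, if the coefficients are uniform on $\{0,1\}\subseteq\F_p$, the condition is $N\log p=o(n)$. If they are uniform on any set of at least $p^{1/100}$ elements of $\F_p$, it is $N=o(n)$, however large $p$ is. A quantitative version is stated in Section \ref{sec:main}. For the counts, it gives the following.

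\begin{corollary}\label{cor:counts}
Let $\eta\geq\eta_0>0$ and $0<\kappa<\frac12$. For all $q$, $n$ and $N$,
\[
d_{TV}\Big((N_i(f),N_i'(f))_{i\leq N},(N_i(\overline f),N_i'(\overline f))_{i\leq N}\Big)\leq C\exp\Big(-c\sqrt{\frac{n}{N\log q}}\Big)+Cn^{-\frac12+\kappa},
\]
where $C,c>0$ depend only on $\eta_0$ and $\kappa$.
\end{corollary}

For comparison, \cite{HPX23} treats the $N_i$ for $N\leq n^{1/8-\delta}$ and primes $q\leq\exp(n^{1/8})$, and the $N_i'$ for $N\leq n^{1/13-\delta}$ and primes $q\leq \exp(n^{1/13})$. For fixed $q$ it reaches degrees $n^{1/4}$ and $n^{1/5}$ up to logarithms, and for a single count $N_i$ it reaches $n^{1/2-\delta}$.

\begin{remark}
The exponent $\frac12$ in $n^{-1/2+\kappa}$ cannot be increased in general. As noted in \cite{HPX23}, for coefficients uniform on $\{-1,0,1\}$ and large $p$, the event $f(1)=0$ has probability of order $n^{-1/2}$, which forces an error of that size in the law of $\bv_N(f)$. For small $p$ and small $N$, the error terms in \cite{HPX23} are smaller than the one stated here.
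\end{remark}

The method also applies to the $ax+b$ process $X_{m+1}=\alpha X_m+\varepsilon_m$ on $\F_q$.

\begin{corollary}\label{cor:mixing}
For all $\eta_0,\delta>0$ there is a constant $C$ with the following property. For every $q$, every $\mu$ with $\eta\geq\eta_0$, and all but a proportion $\delta$ of the $\alpha\in\F_q^\times$, the law of $X_m$ is within $\delta$ of uniform in total variation for all $m\geq C\log q/H(\mu)$.
\end{corollary}

Breuillard and Varj\'u \cite[Theorems 1 and 2]{BV22} proved the bound $O(\log p\log\log p)$ for most multipliers and every prime $p$, and the bound $O(\log p)$ for most multipliers and most primes.

\subsection{Further questions}
Theorem \ref{thm:threshold} is about the factors themselves. The counts carry less information, and they may remain universal past the threshold. In particular, He, Pham and Xu conjecture that the degrees of the large factors have a Poisson--Dirichlet limit. We do not prove this conjecture. It would follow from a level of distribution equal to $1$ (compare \cite{BR24}), which is far beyond what we obtain. Two questions are closer to our method.

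\begin{question}
Put $u=nH/(N\log q)$. Can the term $e^{-c\sqrt u}$ in Theorem \ref{thm:upper} be replaced by $u^{-cu}$, as in the fundamental lemma of the sieve?
\end{question}

\begin{question}
For prime $q$, does Theorem \ref{thm:threshold} remain true for very sparse polynomials, where $\eta n=n^{o(1)}$?
\end{question}

\subsection{Proof idea}
By a sieve, it is enough to show that $f$ is equidistributed modulo $D$ on average over suitable $D$. Our starting point is an observation from \cite{BV22}. The difference of two distinct polynomials of degree less than $n$ has fewer than $n$ prime factors. So once a block of coefficients has entropy larger than $\log|D|$, its collision probability modulo $D$ is on average at most about $n^k/|D|$, where $k$ is the number of prime factors of $D$. In \cite{BV22} such a loss is removed by gaining a constant factor from each further block, and this costs a logarithmic number of blocks.

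We show that $O(r)$ further blocks gain a factor $n^{-cr}$, however large $q$ is. If they did not, the large Fourier coefficients of a block would form a set that is nearly closed under addition and under multiplication by many sparse polynomials. A sum-product argument would then produce a nonzero submodule of characters on which the Fourier transform of $\mu$ is close to $1$ in modulus. This is impossible because $\mu$ is non-degenerate. The argument needs sparse polynomials to be invertible modulo $D$. The primes for which this fails are handled by a method of Konyagin.

The sieve needs moduli with about $\log N$ prime factors, and the loss $n^{\log N}$ is too large to recover in one step. We therefore introduce the primes in ranges of increasing degree, and remove the loss after each range.

\subsection{Related work}
Bary-Soroker, Koukoulopoulos and Kozma \cite{BKK23} proved equidistribution on average over moduli of degree up to $\theta n$, for fixed primes $p$ and general measures. Together with a sieve, this gives the range $N=o(n)$ for fixed $q=p$ and fixed $\mu$, so we regard that case as essentially known. Shen \cite{S26} proves related universality results over $\Z_p$ for fixed $p$.

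For growing $p$, the main tool has been Konyagin's method \cite{K92}, as developed in \cite{BV19,HPX23}. Blachar, Breuillard and Kozma \cite{BBK26} report that the best unconditional estimates of this kind give mixing in $\F_{p^k}$ for $p^k\leq\exp(n/\log^3n)$. They also use the Balog--Szemer\'edi--Gowers theorem to bound probabilities of double roots closer to the entropy bound. We know of no earlier result that reaches the range of Theorem \ref{thm:threshold} for general $p$, even for $N=1$.

Our flattening argument follows the strategy of Bourgain, Glibichuk and Konyagin \cite{BGK06}. Lemma \ref{lem:sumproduct} is a version for modules of Bourgain's averaged sum-product estimate \cite{B09} (see also \cite{G11}), and it uses the ratio sets of Glibichuk and Konyagin \cite{GK07}. The passage from equidistribution to total variation is the analogue of the Kubilius model for integers; see \cite{G26} for a general treatment. We carry it out with the Brun--Hooley sieve \cite{FH00}.

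\subsection{Outline}
Section \ref{sec:prelim} fixes notation and lists the results we quote. Section \ref{sec:konyagin} deals with the primes that divide sparse polynomials. Section \ref{sec:sumproduct} proves the sum-product lemma, and Section \ref{sec:flatten} turns it into a Fourier estimate. Section \ref{sec:equi} contains the induction on scales. In Section \ref{sec:main} we state and prove the upper and lower bounds, and deduce the results above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $e_p(a)=e^{2\pi ia/p}$, and $\E_{a\in A}$ for an average over $A$. The \emph{length} $\|w\|_1$ of $w\in\Z[x]$ is the sum of the absolute values of its coefficients. The length of $w\in\F_p[x]$ is the least length of a lift to $\Z[x]$.

Let $\mu_L$ be the law of $\sum_{i<L}\varepsilon_ix^i$, so that $f$ has law $\mu_{n+1}$. For a measure $\nu$ on $\F_q[x]$ of total mass $|\nu|$, put
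\[
\Delta(\nu;D)=\max_{g\in\F_q[x]}\Big|\nu(g+D\F_q[x])-\frac{|\nu|}{|D|}\Big|.
\]
An inequality between measures is meant pointwise. Throughout, $y$ denotes the difference of two independent samples from $\mu$. For every proper additive subgroup $U$ of $\F_q$ we have $\P(y\notin U)\geq\eta$. Since points are proper affine subspaces, we also have $\eta\leq H\leq\log q$.

\subsection{Assumptions on parameters}
We fix $0<\kappa<\frac12$ and assume that $n$ is large in terms of $\kappa$. We set
\begin{equation}\label{eq:params}
t=\eta n,\qquad \ell=\lfloor t^{\kappa/100}\rfloor,\qquad u=\frac{nH}{N\log q},
\end{equation}
and assume $t\geq n^\kappa$. Thus $n^{\kappa^2/200}\leq\ell\leq t^{1/200}$. Implied constants may depend on $\kappa$, but exponents written $O(1)$ are absolute.

\subsection{Characters}
Let $D$ be a product of primes. Let $M_D$ be the group of additive characters of $\F_q[x]$ that are trivial on multiples of $D$. We write this group additively, so $0$ is the trivial character. It is an $\F_p[x]$-module under $(w\chi)(g)=\chi(wg)$. Every $w$ coprime to $D$, and in particular $x$, acts as an automorphism. We write $\widehat\nu(\chi)=\sum_g\nu(g)\chi(g)$, and define
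\[
\|\chi\|_L^2=\sum_{0\leq j<L}\big(1-|\E\chi(\varepsilon_0x^j)|^2\big)=\E\sum_{0\leq j<L}\big(1-\Re\chi(yx^j)\big).
\]
For $|z|=|z'|=1$ we have $1-\Re z=\frac12|1-z|^2$ and $|1-zz'|\leq|1-z|+|1-z'|$. Minkowski's inequality gives the first two bounds below, and $1-s\leq e^{-s}$ gives the third:
\begin{equation}\label{eq:norm}
\|\chi\pm\chi'\|_L\leq\|\chi\|_L+\|\chi'\|_L,\qquad \|w\chi\|_L\leq\|w\|_1\|\chi\|_{L+\deg w},\qquad |\widehat{\mu_L}(\chi)|\leq e^{-\|\chi\|_L^2/2}.
\end{equation}

\begin{lemma}\label{lem:submodule}
Every nonzero submodule $W$ of $M_D$ contains a character with $\|\chi\|_L^2\geq\eta L$.
\end{lemma}
\begin{proof}
Let $U$ be the group of $a\in\F_q$ with $\chi(a)=1$ for all $\chi\in W$. Since $x^jW=W$, the average $\E_{\chi\in W}\chi(ax^j)$ equals $\one_U(a)$ for every $j$. As $W\neq0$, it follows that $U\neq\F_q$. Hence $\E_{\chi\in W}\|\chi\|_L^2=L\P(y\notin U)\geq\eta L$.
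\end{proof}

\subsection{Sumsets and algebraic integers}
We use three facts about finite nonempty subsets of an abelian group, all of which are in \cite[Chapters 2 and 6]{TV06}. Here $K\geq2$, and $mU$ denotes an $m$-fold sumset.
\begin{itemize}
\item (Ruzsa) $|A-A'||X|\leq|A-X||X-A'|$.
\item (Pl\"unnecke--Ruzsa) If $|S+U|\leq K|S|$, then $|mU-m'U|\leq K^{m+m'}|S|$.
\item (Balog--Szemer\'edi--Gowers) Let $\mathcal E(A)$ be the number of solutions of $a_1-a_2=a_3-a_4$ in $A$. If $\mathcal E(A)\geq|A|^3/K$, then some $S\subseteq A$ has $|S|\geq K^{-O(1)}|A|$ and $|S-S|\leq K^{O(1)}|S|$.
\end{itemize}
We also use Dimitrov's theorem \cite{D19} (see also \cite[Chapter 4]{MS21}): a nonzero algebraic integer of degree $d$ that is not a root of unity has a conjugate of modulus at least $2^{1/(4d)}$.

\begin{lemma}\label{lem:common}
Let $E\geq1$ be an integer. Let $w,v\in\Z[x]$ be nonzero, where $\deg w\leq E$ and $v$ has coefficients in $\{-1,0,1\}$. Then every nonzero common complex root of $w(x)$ and $v(x^{4E})$ is a root of unity of order at most $2E^2$.
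\end{lemma}
\begin{proof}
Such a root is an algebraic integer of degree at most $E$. The roots of $v$ have modulus less than $2$, so all its conjugates have modulus less than $2^{1/(4E)}$. It is therefore a root of unity. Its order $m$ satisfies $\sqrt{m/2}\leq\varphi(m)\leq E$.
\end{proof}

\section{Konyagin's argument for structured primes}\label{sec:konyagin}

\begin{definition}
A polynomial in $\F_p[x]$ is \emph{short} if it is nonzero, has degree less than $\ell$, and has length at most $\ell$. A prime is \emph{structured} if it divides a short polynomial. A prime $P$ is \emph{exceptional} if
\begin{enumerate}
\item[(i)] $p>t^{1/2}\ell^{-5}$ and the roots of $P$ have multiplicative order at most $8\ell^{12}$, or
\item[(ii)] $p>e^{\ell^4}$ and $P$ is structured.
\end{enumerate}
A product of at most $\ell$ non-exceptional primes, not necessarily distinct, is \emph{admissible}.
\end{definition}

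We first show that the exceptional primes can be ignored.

\begin{lemma}\label{lem:exceptional}
For every $g\in\F_q[x]$,
\[
\sum_{P\text{ exceptional}}\Big(\P(P\mid f+g)+\frac1{|P|}\Big)\ll t^{-\frac12+\kappa}.
\]
\end{lemma}
\begin{proof}
By Fourier inversion and \eqref{eq:norm}, $\P(P\mid f+g)\leq\E_{\chi\in M_P}\exp(-\|\chi\|_{n+1}^2/2)$. Let $1\leq m\leq n$. The sum defining $\|\chi\|_{n+1}^2$ contains at least $n/(2m)$ disjoint blocks of $m$ consecutive indices, and $\P(y\neq0)\geq\eta$. Apply Jensen's inequality to the average over these blocks and over $y\neq0$. For $y\neq 0$, the map $\chi\mapsto\chi(yx^i\,\cdot)$ permutes $M_P$, so we obtain
\begin{equation}\label{eq:halasz}
\P(P\mid f+g)\leq\E_{\chi\in M_P}\exp\Big(-\frac t{4m}\sum_{j<m}\big(1-\Re\chi(x^j)\big)\Big).
\end{equation}
Take $m=1$. The value $\chi(1)$ is a uniform $p$th root of unity, and $1-\cos2\pi\theta\geq8\theta^2$ for $|\theta|\leq\frac12$. So the right side is $O(p^{-1}+t^{-1/2})$. At most $64\ell^{24}$ primes satisfy (i), and they contribute $O(\ell^{29}t^{-1/2})$ in total.

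Now let $P$ satisfy (ii) but not (i), and let $\alpha$ be a root of $P$. Then $\alpha$ has order greater than $8\ell^{12}$. It is a root of the reduction of a primitive irreducible $w\in\Z[x]$ that divides an integer polynomial of degree less than $\ell$ and length at most $\ell$. So $w$ has Mahler measure at most $\ell$. Let $v\neq0$ have degree less than $\ell^2$ and coefficients in $\{-1,0,1\}$. By Lemma \ref{lem:common} and the order of $\alpha$, the polynomials $w(x)$ and $v(x^{4\ell})$ are coprime over $\Q$. Their resultant is thus a nonzero integer, of absolute value at most $\ell^{4\ell^3}\ell^{2\ell}<p$. Hence $v(\alpha^{4\ell})\neq0$.

Take $m=4\ell^3$ in \eqref{eq:halasz}, so that $t/(4m)\geq1$. Keep only the terms $j=4\ell i$, and use $e^{-(1-s)}\leq(2+s)/3$ for $|s|\leq1$. This gives
\[
\P(P\mid f+g)\leq\E_{\chi\in M_P}\prod_{i<\ell^2}\frac{2+\Re\chi(x^{4\ell i})}3=\Big(\frac23\Big)^{\ell^2},
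\]
since every nonconstant term in the expansion of the product has mean zero. There are at most $\ell(2\ell+1)^\ell$ structured primes, and $|P|>e^{\ell^4}$ in this case. These primes contribute $O(e^{-\ell})$.
\end{proof}

For the remaining structured primes we have a bound on every Fourier coefficient. The proof is a short form of the argument in \cite{K92}; compare \cite{BV19,HPX23}.

\begin{lemma}\label{lem:gap}
Let $D$ be admissible, with all its prime factors structured, and let $L\geq n/\ell$. Then $\|\chi\|_L>\ell^3$ for every nonzero $\chi\in M_D$.
\end{lemma}
\begin{proof}
We may assume $D\neq1$, so that $p\leq e^{\ell^4}$. For each prime factor of $D$, counted with multiplicity, take the minimal polynomial over $\F_p$ of one of its roots. Let $G\in\F_p[x]$ be the product. Then $D\mid G$, $G(0)\neq0$ and $\deg G\leq\ell^2$.

For a given value of $y$, define $s_j\in\F_p$ by $\chi(yx^j)=e_p(s_j)$. The values of $y$ for which the sequence $s$ vanishes form a proper subgroup, so $s\neq0$ with probability at least $\eta$. Let polynomials act on sequences by $(ws)_j=\sum_iw_is_{j+i}$. Then $Gs=0$. Since $G(0)\neq0$, a nonzero sequence annihilated by $G$ cannot have $\ell^2$ consecutive zeros. If $p\leq t^{1/2}\ell^{-5}$, this already gives
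\[
\|\chi\|_L^2\geq8\eta\lfloor L/\ell^2\rfloor p^{-2}\geq4\ell^7.
\]

Suppose then that $p>t^{1/2}\ell^{-5}$. Put $E=2\ell^6$, so that all roots of $G$ have order greater than $2E^2$. Let $S_j\in[-p/2,p/2]$ be an integer lift of $s_j$. We claim that if $s\neq0$, then every window $j_0\leq j<j_0+6E^2$ contains an index with $|S_j|\geq p/E$.

Suppose that some window does not. Since $2^E>p^{\deg G}$, the pigeonhole principle gives nonzero $v_1,v_2$ of degree less than $E$, with coefficients in $\{-1,0,1\}$, such that $G$ divides both $w_1=v_1(x)$ and $w_2=v_2(x^{4E})$ modulo $p$. For $i=1,2$, whenever $(w_iS)_j$ involves only indices in the window, it is a multiple of $p$ of absolute value less than $p$. So it is zero.

Let $w_0\in\Z[x]$ be the monic greatest common divisor of $w_1$ and $w_2$. Write $w_0=a_1w_1+a_2w_2$ over $\Q$, with both summands of degree less than $5E^2$. Then $(w_0S)_j=0$ for $j_0\leq j<j_0+E^2$. The sequence $w_0s$ is annihilated by $G$ and has $E^2$ consecutive zeros, so it vanishes. By Lemma \ref{lem:common}, $w_0$ is a product of powers of $x$ and cyclotomic polynomials of order at most $2E^2$. It is therefore coprime to $G$ modulo $p$, and so $s=0$. This proves the claim. It follows that
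\[
\|\chi\|_L^2\geq8\eta\Big\lfloor\frac L{6E^2}\Big\rfloor E^{-2}\geq\frac t{24\ell^{25}}\geq\ell^7.\qedhere
\]
\end{proof}

\section{A sum-product lemma}\label{sec:sumproduct}
The important feature of the next lemma is that $B$ may be arbitrarily small compared with $S$.

\begin{lemma}\label{lem:sumproduct}
There is an absolute constant $C$ such that the following holds. Let $M$ be a finite abelian group and let $K\geq2$. Let $B$ be a set of at least $K^C$ commuting automorphisms of $M$, such that $b-b'$ is an automorphism for all distinct $b,b'\in B$. Let $S\subseteq M\setminus\{0\}$ be nonempty, with
\[
|S-S|\leq K|S|\qquad\text{and}\qquad|S\cap b^{-1}S|\geq|S|/K\quad\text{for all }b\in B.
\]
Then there are a nonzero $B$-invariant subgroup $V$ and an element $b\in B$ such that
\[
V\subseteq2(S-S)+2(bS-bS).
\]
\end{lemma}
\begin{proof}
Ruzsa's inequality with $X=S\cap bS$ gives $|S-bS|\leq K^3|S|$ for $b\in B$. Apply the Pl\"unnecke--Ruzsa inequality to a union of sets $-bS$. It shows that
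\begin{equation}\label{eq:plunnecke}
\Big|\sum_{i=1}^3(h_iS-h_i'S)\Big|\leq K^{O(1)}|S|\qquad\text{for all }h_i,h_i'\in B\cup\{1\}.
\end{equation}

Put $B(s)=\{b\in B:bs\in S\}$ and $\theta=1/(2K^2)$. The mean of $|B(s)\cap B(s')|$ over $s,s'\in S$ is at least $2\theta|B|$. So there are $s_0\in S$ and $S_1\subseteq S$, with $|S_1|\geq\theta|S|$, such that
\[
B'(s):=B(s)\cap B(s_0)\quad\text{has size at least }\theta|B|\text{ for all }s\in S_1.
\]
Call $s,s'\in S_1$ \emph{linked} if $|B'(s)\cap B'(s')|\geq\theta^2|B|/2$. Among any $m\geq2/\theta$ elements $s_i$ of $S_1$, two are linked. Indeed, $\sigma=\sum_i|B'(s_i)|\geq2|B|$, and by Cauchy--Schwarz
\[
\sum_{i\neq j}|B'(s_i)\cap B'(s_j)|\geq\frac{\sigma^2}{|B|}-\sigma\geq\frac{\sigma^2}{2|B|}\geq\frac{m^2\theta^2|B|}2.
\]

Let $Q$ be the set of $\xi\in M$ such that $(b_1-b_2)\xi=s_1-s_2$ for some distinct $b_1,b_2\in B$ and some linked $s_1,s_2\in S_1$, possibly equal. Then $0\in Q$. Take such a $\xi$, and put $B_\xi=B'(s_1)\cap B'(s_2)$. Let $\zeta=h\xi+es_0$, where $h\in B\cup\{1\}$ and $e\in\{0,1\}$. For $s\in S_1$ and $b\in B_\xi$,
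\[
(b_1-b_2)(s+b\zeta)=b_1s-b_2s+h(bs_1)-h(bs_2)+e\big(b_1(bs_0)-b_2(bs_0)\big).
\]
Here $bs_0,bs_1,bs_2\in S$, and $b_1-b_2$ is injective. So \eqref{eq:plunnecke} gives
\begin{equation}\label{eq:smallsum}
|S_1+B_\xi\zeta|\leq K^{O(1)}|S|.
\end{equation}
The map $(s,b)\mapsto s+b\zeta$ on $S_1\times B_\xi$ therefore has a fibre of size at least $K^{-O(1)}|B|\geq2/\theta$. If $\zeta\neq0$, distinct points of this fibre differ in both coordinates. Two of them have linked first coordinates, and they show that $\zeta\in Q$.

Thus $Q$ is invariant under the permutations $\xi\mapsto\xi+s_0$ and $\xi\mapsto b\xi$ for $b\in B$, and hence under the group they generate. This group contains the translation by $hs_0$ for every product $h$ of elements of $B$. So $Q$ contains the subgroup $V$ generated by these $hs_0$. It is nonzero and $B$-invariant.

Next we show that $U=V\cap(S-S)$ is dense in $V$. Let $\xi\in V$. By \eqref{eq:smallsum} with $\zeta=\xi$ and Cauchy--Schwarz, the equation $s+b\xi=s'+b'\xi$ has at least $K^{-O(1)}|S||B|^2$ solutions. So $(b-b')\xi\in S-S$ for at least $K^{-O(1)}|B|^2$ pairs $(b,b')$. If $C$ is large, at least half of these pairs have $b\neq b'$. Average over $\xi$, and recall that $b-b'$ permutes $V$. We get $|U|\geq K^{-O(1)}|V|$.

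Finally, for a nontrivial character $\psi$ of $V$, the characters $\psi\circ b$ with $b\in B$ are distinct. By Parseval's identity, the mean over $b\in B$ of the number of solutions of $u_1+bu_2=u_3+bu_4$ in $U$ is
\[
\frac1{|V|}\sum_\psi|\widehat{\one_U}(\psi)|^2\E_{b\in B}|\widehat{\one_U}(\psi\circ b)|^2\leq\frac{|U|^4}{|V|}+\frac{|V||U|^2}{|B|}<\frac{2|U|^4}{|V|}.
\]
So $|U+bU|>|V|/2$ for some $b$, and then $V=(U+bU)+(U+bU)$.
\end{proof}

\section{Flattening}\label{sec:flatten}
We now prove the main Fourier estimate. Nothing is assumed about the measure $\lambda$.

\begin{proposition}\label{prop:flatten}
There is an absolute constant $c_0>0$ such that the following holds. Let $D$ be admissible, and let $L\geq n/\ell$ and $1\leq r\leq\ell^{1/4}$ be integers. Let $\lambda$ be a probability measure on $\F_q[x]$, and for $\chi\in M_D$ put
\[
F(\chi)=|\widehat\lambda(\chi)|^2,\qquad\Psi(\chi)=\E_{0\leq j<\ell}F(x^j\chi).
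\]
Then
\[
\sum_{\chi\neq0}\Psi(\chi)^{2r+1}e^{-\|\chi\|_{2L}^2/2}\leq2\ell^{-c_0r}\sum_\chi F(\chi).
\]
\end{proposition}
\begin{proof}
Put $\Theta=\sum_\chi F(\chi)=\sum_\chi\Psi(\chi)$ and $\delta=\ell^{-c_0r}$, where $c_0\leq\frac18$ will be chosen later. Since $n$ is large, $\delta\leq\frac12$. Let
\[
A=\{\chi\neq0:\ \Psi(\chi)^{2r}\geq\delta,\ \|\chi\|_{2L}\leq\ell^{1/4}\}.
\]
Each nonzero character outside $A$ contributes at most $\delta\Psi(\chi)$ to the sum. It is therefore enough to show $|A|\leq\delta\Theta$. Suppose not. As $\Psi\geq\delta$ on $A$, we then have
\[
\delta\Theta<|A|\leq\Theta/\delta.
\]

Write $D=D_0D_1$, where $D_0$ collects the structured prime factors. Then $M_D=M_{D_0}\oplus M_{D_1}$. Let $\pi$ be the projection onto $M_{D_1}$. Every short polynomial acts as an automorphism of $M_{D_1}$. By Lemma \ref{lem:gap},
\begin{equation}\label{eq:lift}
\pi\chi=\pi\chi'\quad\text{and}\quad\|\chi-\chi'\|_L\leq\ell^3\qquad\Longrightarrow\qquad\chi=\chi'.
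\end{equation}
Let $Y,Y'$ be independent with law $\lambda$, so that $F(\chi)=\E\chi(Y-Y')$.

\smallskip
\noindent\emph{Step 1: a set of sparse multipliers.}
Let $b=\sum_{i=1}^{2r}(-1)^ix^{j_i}\in\F_p[x]$, where the $j_i$ are independent and uniform in $\{0,\dots,\ell-1\}$. For $a\in A$, Jensen's inequality gives
\[
\E_bF(ba)=\E\big|\E_{j<\ell}\,a\big(x^j(Y-Y')\big)\big|^{2r}\geq\Psi(a)^{2r}\geq\delta.
\]
If $b$ equals a given polynomial $b^*$, then $b^*$ has at most $2r$ monomials, and each $j_i$ that is not an exponent of $b^*$ is repeated. So at least $r$ of the $j_i$ are either an exponent of $b^*$ or equal to an earlier one. Hence
\[
\P(b=b^*)\leq\binom{2r}r\Big(\frac{4r}\ell\Big)^r\leq\ell^{-r/2}.
\]
Take $\lceil\ell^{r/8}\rceil$ independent copies of $b$. The probability that two coincide or one vanishes is at most $4\ell^{-r/4}\leq\delta/2$. So there is a set $B$ of $\lceil\ell^{r/8}\rceil$ nonzero polynomials, of degree less than $\ell$ and length at most $2r$, such that
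\[
\E_{a\in A}\E_{b\in B}F(ba)\geq\delta/2.
\]
The elements of $B$ and their nonzero differences are short.

\smallskip
\noindent\emph{Step 2: a set with small doubling.}
Call $(a,b)\in A\times B$ \emph{good} if $F(ba)\geq\delta/4$. There are at least $\delta^2\Theta|B|/4$ good pairs. Let $\Sigma$ be the set of their products $ba$, so that $|\Sigma|\leq4\Theta/\delta$. By \eqref{eq:norm} and \eqref{eq:lift}, each $b\in B$ is injective on $A\cup\{0\}$, and $\pi$ is injective on $\Sigma\cup\{0\}$. In particular $0\notin\Sigma$, and each element of $\Sigma$ comes from at most $|B|$ good pairs.

Let $\Sigma'$ be the set of elements that come from at least $\delta^3|B|/32$ good pairs. The other elements account for at most $\delta^2\Theta|B|/8$ pairs, so $|\Sigma'|\geq\delta^2\Theta/8$. By Cauchy--Schwarz twice,
\[
\frac{\delta^2}{16}\leq\big|\E\E_{s\in\Sigma'}s(Y-Y')\big|^2\leq\E_{s,s'\in\Sigma'}F(s-s')\leq\frac{\mathcal E(\Sigma')^{1/2}\Theta^{1/2}}{|\Sigma'|^2}.
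\]
Thus $\mathcal E(\Sigma')\geq\delta^{O(1)}|\Sigma'|^3$. The Balog--Szemer\'edi--Gowers theorem gives $S\subseteq\Sigma'$ with $|S|\geq\delta^{O(1)}\Theta$ and $|S-S|\leq\delta^{-O(1)}|S|$.

\smallskip
\noindent\emph{Step 3: a subgroup.}
Put $A_b=\{a\in A:ba\in S\}$. Then $\sum_b|A_b|\geq\delta^3|B||S|/32$, so
\[
\sum_{b,b'\in B}|A_b\cap A_{b'}|\geq\frac1{|A|}\Big(\sum_b|A_b|\Big)^2\geq\delta^{O(1)}|B|^2\Theta.
\]
Hence there are $b_0\in B$ and $B'\subseteq B$, with $|B'|\geq\delta^{O(1)}|B|$, such that $|A_b\cap A_{b_0}|\geq\delta^{O(1)}\Theta$ for all $b\in B'$. For $a\in A_b\cap A_{b_0}$, both $\pi(b_0a)$ and its image under the automorphism $bb_0^{-1}$ of $M_{D_1}$ lie in $\pi S$. So the set $\pi S\subseteq M_{D_1}\setminus\{0\}$ and the automorphisms $bb_0^{-1}$, $b\in B'$, satisfy the hypotheses of Lemma \ref{lem:sumproduct} with $K=\delta^{-O(1)}$, provided that $|B'|\geq K^C$. We choose $c_0$ so small that $|B'|\geq\ell^{r/16}\geq K^C$.

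Multiply the subgroup given by the lemma by $b_0$. We obtain a nonzero subgroup $V\subseteq M_{D_1}$ with $bV=b_0V$ for all $b\in B'$. Each element of $V$ is the image under $\pi$ of a signed sum $\chi$ of eight characters $bb'a$, with $b,b'\in B$ and $a\in A$. By \eqref{eq:norm},
\begin{equation}\label{eq:smalllift}
\|\chi\|_{2L-2\ell}\leq8(2r)^2\ell^{1/4}\leq\ell.
\end{equation}

\smallskip
\noindent\emph{Step 4: a submodule.}
At most $4r$ elements of $B$ are scalar multiples of $b_0$. Choose $b\in B'$ that is not one of them. We claim that $w_1V=w_2V$ for some nonzero $w_1,w_2\in\F_p[x]$ with $\deg w_2<\deg w_1<\ell$. If $b$ and $b_0$ have different degrees, use these two. Otherwise, let $\gamma,\gamma_0$ be their leading coefficients, and put $w_1=b_0$ and $w_2=\gamma_0b-\gamma b_0$. Then $w_2V\subseteq b_0V$. Since $w_2$ is nonzero and has length at most $8r^2$, it is short. So it is injective on $M_{D_1}$, and $w_2V=b_0V$.

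With $d=\deg w_1$, it follows that $x^dV$ lies in $W=V+xV+\dots+x^{d-1}V$. So $W$ is a nonzero submodule of $M_{D_1}$. Put
\[
\widetilde W=\{\chi\in\pi^{-1}W:\|\chi\|_{L+1}\leq\ell^2\}.
\]
By \eqref{eq:norm} and \eqref{eq:smalllift}, $\pi\widetilde W=W$. If $\chi,\chi'\in\widetilde W$, then each of $\chi+\chi'$ and $x\chi$ has the same projection as an element of $\widetilde W$, and lies within $3\ell^2$ of it in $\|\cdot\|_L$. By \eqref{eq:lift}, both belong to $\widetilde W$. So $\widetilde W$ is a nonzero submodule of $M_D$ on which $\|\chi\|_L^2\leq\ell^4<t/\ell\leq\eta L$. This contradicts Lemma \ref{lem:submodule}.
\end{proof}

\section{Equidistribution on average}\label{sec:equi}

\subsection{From collisions to equidistribution}
Proposition \ref{prop:flatten} lets us trade length for a gain of a power of $n$.

\begin{lemma}\label{lem:amplify}
Let $L$ and $r$ be as in Proposition \ref{prop:flatten}, and let $L'\geq202rL$. Let $Y,Y'$ be independent with a common law $\lambda\leq4\mu_L$. Then there is a measure $\nu\leq\mu_{L'}$, with $|\nu|\geq1-e^{-r}$, such that for every admissible $D$,
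\[
\Delta(\nu;D)\leq2\ell^{-c_0r}\,\P(D\mid Y-Y').
\]
\end{lemma}
\begin{proof}
Sample a polynomial from $\mu_{L'}$. For $1\leq i\leq100r$, choose independent uniform shifts $\tau_i\in\{0,\dots,\ell-1\}$, and let
\[
Y_i=\sum_{0\leq j<L}\varepsilon_{2Li+\tau_i+j}\,x^j.
\]
These windows of coefficients are disjoint from each other and from the first $2L$ coefficients. Mark each $i$ independently with probability $\lambda(Y_i)/(4\mu_L(Y_i))$. Unconditionally, the marks are independent events of probability $\frac14$, and they are independent of the shifts. Given the marks and the shifts, the marked $Y_i$ have law $\lambda$, the first $2L$ coefficients have law $\mu_{2L}$, and these are independent of each other and of the remaining coefficients.

Let $\nu$ be the law of the polynomial restricted to the event that at least $4r+2$ indices are marked. By Hoeffding's inequality, $|\nu|\geq1-e^{-r}$. Condition on the marks, and let $I$ consist of $4r+2$ marked indices. Averaging over the shifts, we see that the conditional Fourier coefficient at $\chi$ has modulus at most
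\[
e^{-\|\chi\|_{2L}^2/2}\prod_{i\in I}\Psi(x^{2Li}\chi)^{1/2}\leq e^{-\|\chi\|_{2L}^2/2}\E_{i\in I}\Psi(x^{2Li}\chi)^{2r+1}.
\]
Apply Proposition \ref{prop:flatten} to the law of $x^{2Li}Y$ for each $i\in I$. This gives
\[
\sum_{\chi\neq0}|\widehat\nu(\chi)|\leq2\ell^{-c_0r}\sum_\chi F(\chi)=2\ell^{-c_0r}|D|\,\P(D\mid Y-Y'),
\]
and Fourier inversion finishes the proof.
\end{proof}

Shannon entropy enters through the next lemma.

\begin{lemma}\label{lem:entropy}
Let $L\geq n/\ell$ and $LH\geq128\log q$. Then the set of $g$ with $\mu_L(g)\leq e^{-LH/4}$ has $\mu_L$-measure at least $\frac34$.
\end{lemma}
\begin{proof}
Put $\Lambda=\log(q^2n^4)$. Since also $LH\geq t/\ell\geq256\log n$, we have $LH\geq32\Lambda$. The atoms with $\mu(a)<e^{-\Lambda}$ contribute at most $q\Lambda e^{-\Lambda}\leq n^{-2}\leq H/2$ to the entropy. Let $\xi_i$ equal $\log(1/\mu(\varepsilon_i))$ if this is at most $\Lambda$, and $0$ otherwise. Then $\xi_i$ has mean $h\geq H/2$ and variance at most $\Lambda h$. By Chebyshev's inequality, $\P(\sum_{i<L}\xi_i<Lh/2)\leq4\Lambda/(Lh)\leq\frac14$.
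\end{proof}

\subsection{Induction on scales}\label{sec:scales}
Let $k$ be an even integer with $2000\leq k\leq100\log n$. Put $k_j=2^jk$, and let $J\geq0$ be least with $k_J\geq100\log n$. Then $\sum_{j\leq J}k_j\leq400\log n$. Define real numbers
\[
d_0=N,\qquad d_{j+1}=d_j/k_j^2\quad(0\leq j<J),\qquad d_{J+1}=0.
\]
Let $\cP_j$ be the set of non-exceptional primes with $d_{j+1}<\deg P\leq d_j$. Let $\cD_j$ be the set of products of primes from $\cP_j\cup\dots\cup\cP_J$ that have at most $3k_i$ factors from each $\cP_i$, counted with multiplicity. Thus $\cD_{J+1}=\{1\}$. For $j\leq J$, every $D\in\cD_j$ has degree at most $6k_jd_j$ and at most $1200\log n$ prime factors. In particular it is admissible.

\begin{proposition}\label{prop:equi}
There are constants $k_*\geq2000$ and $C_1\geq1$, depending only on $\kappa$, such that the following holds. If $k\geq k_*$ and $u\geq C_1k^2$, then there is a measure $\nu\leq\mu_{n+1}$ with
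\[
|\nu|\geq1-e^{-k}\qquad\text{and}\qquad\sum_{D\in\cD_0}\Delta(\nu;D)\leq n^{-k}.
\]
\end{proposition}
\begin{proof}
Choose an integer $R=R(\kappa)$ with $\ell^{c_0R}\geq n^6$. Put $k_*=2000R$ and $C_1=30000R$. Define
\[
L_0=n+1,\qquad L_{j+1}=\Big\lfloor\frac{L_j}{202Rk_j}\Big\rfloor\quad(0\leq j\leq J).
\]
Since $\prod_{j\leq J}300Rk_j\leq\exp(C(\log\log n)^2)\leq\ell$, we have $L_{j+1}\geq L_j/(300Rk_j)$ and $L_{j+1}\geq n/\ell$ for all $j\leq J$. The ratio $L_jH/(d_j\log q)$ is at least $C_1k^2$ for $j=0$. From $j$ to $j+1\leq J$ it grows by a factor of at least $k_j/(300R)\geq4$. So it is at least $C_1k_j^2$ for all $j\leq J$, and hence
\begin{equation}\label{eq:room}
L_{j+1}H\geq100k_jd_j\log q.
\end{equation}

We construct measures $\nu_j\leq\mu_{L_j}$, by downward induction on $j$, such that
\[
|\nu_j|\geq1-e^{-k_j}\qquad\text{and}\qquad\sum_{D\in\cD_j}\Delta(\nu_j;D)\leq n^{-k_j}.
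\]
If $j=J+1$ or $d_j<1$, then $\cD_j=\{1\}$ and we take $\nu_j=\mu_{L_j}$. Otherwise, put $L=L_{j+1}$. By \eqref{eq:room}, Lemma \ref{lem:entropy} applies. So the restriction of $\nu_{j+1}$ to $\{g:\mu_L(g)\leq e^{-LH/4}\}$ has mass at least $\frac14$. Let $\lambda\leq4\nu_{j+1}$ be its normalization, and let $Y,Y'$ be independent with law $\lambda$. By \eqref{eq:room},
\[
|\cD_j|\,\P(Y=Y')\leq2q^{6k_jd_j}\cdot4e^{-LH/4}\leq1.
\]

Each $D\in\cD_j$ is the product of some $D'\in\cD_{j+1}$ and at most $3k_j$ primes from $\cP_j$. If $Y\neq Y'$, then $Y-Y'$ has fewer than $n$ prime factors. So at most $n^{3k_j}$ choices of the second factor divide it. Moreover,
\[
\P(D'\mid Y-Y')\leq4\big(\Delta(\nu_{j+1};D')+|D'|^{-1}\big),\qquad\sum_{D'\in\cD_{j+1}}|D'|^{-1}\leq6k_jd_j+1\leq n,
\]
where the last inequality follows from \eqref{eq:room} and $H\leq\log q$. By the induction hypothesis,
\[
\sum_{D\in\cD_j}\P(D\mid Y-Y')\leq1+4(n+1)n^{3k_j}\leq n^{4k_j}.
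\]
Now apply Lemma \ref{lem:amplify} with $r=Rk_j$ and $L'=L_j$. It gives $\nu_j$ of the required mass, with $\sum_{D\in\cD_j}\Delta(\nu_j;D)\leq2n^{-6k_j}n^{4k_j}\leq n^{-k_j}$. Take $\nu=\nu_0$.
\end{proof}

\section{Proof of main results}\label{sec:main}

\subsection{Statements of main results}
Recall that $u=nH/(N\log q)$. We allow a fixed polynomial to be added to $f$, so that monic models are covered as well.

\begin{theorem}\label{thm:upper}
Let $0<\kappa<\frac12$. There are $C,c>0$, depending only on $\kappa$, such that for all $q$, $n$, $N$, all $\mu$ with $\eta n\geq n^\kappa$, and all $g\in\F_q[x]$,
\[
d_{TV}(\bv_N(f+g),\bZ_N)\leq C\big(e^{-c\sqrt u}+(\eta n)^{-\frac12+\kappa}\big).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $\kappa>0$. Along any sequence of parameters with $n\to\infty$, $\eta n\geq n^\kappa$ and $u$ bounded,
\[
\liminf d_{TV}(\bv_N(f),\bZ_N)>0.
\]
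\end{theorem}

\subsection{The upper bound}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
By enlarging $C$, we may assume that $n$ and $u$ are large in terms of $\kappa$. In particular $N\leq n$. Let $k$ be the largest even integer not exceeding $\min(\sqrt{u/C_1},100\log n)$. We use the notation of Section \ref{sec:scales} and the measure $\nu$ from Proposition \ref{prop:equi}. Put $\cP=\bigcup_j\cP_j$. By Lemma \ref{lem:exceptional}, it is enough to show that
\begin{equation}\label{eq:goal}
d_{TV}\big((v_P(f+g))_{P\in\cP},(Z_P)_{P\in\cP}\big)\ll e^{-k/3}.
\end{equation}

Let $\cZ=\prod_{P\in\cP}P^{Z_P}$, so that $\P(D\mid\cZ)=1/|D|$ for every product $D$ of primes from $\cP$. Put $\sigma_j=\sum_{P\in\cP_j}1/|P|$. There are at most $q^d/d$ primes of degree $d$. So $\sigma_j\leq1+2\log k_j$ for $j<J$, and $\sigma_J\leq1+\log n$. In both cases $\sigma_j\leq k_j/50$.

Call $D=\prod_jD_j$ \emph{typical} if each $D_j$ is a product of at most $k_j$ primes from $\cP_j$. Since $\E(3/2)^{Z_P}\leq1+2/|P|$, Markov's inequality gives
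\[
\P(\cZ\text{ is not typical})\leq\sum_je^{2\sigma_j}(2/3)^{k_j}\ll e^{-k/3}.
\]

Fix a typical $D$. For a polynomial $h$, let $I_j(h)$ be the indicator that $v_P(h)=v_P(D)$ for all $P\in\cP_j$. With $Q$ running over products of $\omega(Q)$ distinct primes from $\cP_j$, put
\[
U_j(h)=\sum_{\omega(Q)\leq k_j}(-1)^{\omega(Q)}\one[D_jQ\mid h],\qquad V_j(h)=\sum_{\omega(Q)=k_j+1}\one[D_jQ\mid h].
\]
As $k_j$ is even, the Bonferroni inequalities give $U_j-V_j\leq I_j\leq U_j$. By telescoping, as in the Brun--Hooley sieve,
\[
\prod_jI_j\geq\Lambda_D:=\prod_jU_j-\sum_jV_j\prod_{i\neq j}U_i.
\]
In the independent model we have
\[
\E U_j(\cZ)\geq\E I_j(\cZ)\geq\frac{e^{-2\sigma_j}}{|D_j|},\qquad\E V_j(\cZ)\leq\frac{\sigma_j^{k_j+1}}{(k_j+1)!\,|D_j|}\leq e^{-k_j}\E U_j(\cZ).
\]
By independence of the different ranges, $\E\Lambda_D(\cZ)\geq(1-2e^{-k})\P(\cZ=D)$.

The function $\Lambda_D$ is a signed sum of indicators $\one[DQ\mid h]$, for distinct squarefree $Q$ with $DQ\in\cD_0$. Integrate $\Lambda_D(\,\cdot+g)$ against $\nu\leq\mu_{n+1}$. We obtain
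\[
\P\big(v_P(f+g)=v_P(D)\text{ for all }P\in\cP\big)\geq(1-3e^{-k})\P(\cZ=D)-\sum_Q\Delta(\nu;DQ).
\]
Each element of $\cD_0$ can be written as $DQ$, with $Q$ squarefree, in at most $2^{1200\log n}\leq n^{832}$ ways. Summing over typical $D$, we find that the left side of \eqref{eq:goal} is at most
\[
\P(\cZ\text{ is not typical})+3e^{-k}+n^{832-k}\ll e^{-k/3}.\qedhere
\]
\end{proof}

\subsection{The lower bound}
The idea is that $f$ rarely carries enough information to have many prime factors of degree close to $N$. For $N\geq2$ a comparison of tails suffices. For $N=1$ the two tails can have the same order, and a further argument is needed.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that the distance tends to $0$ along a subsequence. We pass to further subsequences freely. Choose a constant $K$ with $(n+1)H\leq KN\log q$. Since $H\geq\eta$, we have $N\log q\geq n^\kappa/K$. Put
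\[
\tau_n=\frac{2\log n}{N\log q}=o(1),\qquad\iota(a)=\min\Big(\frac{\log(1/\mu(a))}{N\log q},\frac1N+\tau_n\Big),\qquad X=\sum_{i=0}^n\iota(\varepsilon_i).
\]
Then $\E X\leq K$. With probability $1-o(1)$, every coefficient has $\mu(\varepsilon_i)\geq1/(qn^2)$, and then $\mu_{n+1}(f)=q^{-NX}$.

Let $d(f)=\sum_{\deg P\leq N}v_P(f)\deg P$, and fix $w>0$. At most $q^{wN}$ polynomials have $\mu_{n+1}$-mass at least $q^{-wN}$. On the other hand, each value of $\bZ_N$ of total degree at least $(w+1)N$ has probability at most $q^{-(w+1)N}$. Since $q^N\to\infty$, the assumed convergence gives
\begin{equation}\label{eq:info}
\P\big(d(f)\geq(w+1)N,\ X\leq w\big)=o(1).
\end{equation}

\smallskip
\noindent\emph{The case $N\geq2$.}
Here $\iota\leq0.6$ for large $n$. By convexity, $\E e^{\theta X}\leq\exp(2Ke^{0.6\theta})$ for $\theta>0$. Taking $e^{0.6\theta}=w>1$ gives
\[
\P(X>w)\leq w^{-5w/3}e^{2Kw}.
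\]
The number of primes of degree $d\geq2$ lies between $q^d/(2d)$ and $q^d/d$. So the sum of $1/|P|$ over $0.9N<\deg P\leq N$ lies in $[\frac1{20},1]$, and its terms tend to $0$ uniformly. The number of such primes with $Z_P\geq1$ is therefore asymptotically Poisson, with mean in this interval. With $m=\lceil(w+1)/0.9\rceil$, it follows that
\[
\liminf\P\big(d(f)\geq(w+1)N\big)\geq\frac{20^{-m}}{e\,m!}\geq w^{-10w/9}e^{-O(w)}.
\]
For large $w$ this contradicts \eqref{eq:info}.

\smallskip
\noindent\emph{The case $N=1$.}
Now $n=q^{o(1)}$, and $N_1(f)$ converges to a Poisson variable of mean $1$. We may assume that $s(\gamma)=\lim(n+1)\P(\iota(\varepsilon_0)>1-\gamma)$ exists for $\gamma=\frac12,\frac13,\dots$. Let $s=\inf_\gamma s(\gamma)\leq2K$. Choose $\gamma_n\to0$ so slowly that $(n+1)\P(\iota(\varepsilon_0)>1-\gamma_n)\to s$.

Call a coefficient \emph{heavy} if $\iota(\varepsilon_i)>1-\gamma_n$. Let $T$ be the number of heavy coefficients, and let $X'$ be the contribution of the others to $X$. For fixed $j\geq 0$, $v\geq2$ and $\gamma$, separate the values $\iota\leq1-\gamma$ from the values $1-\gamma<\iota\leq1-\gamma_n$. This gives
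\[
\limsup_n\E\big[\one_{T=j}\,v^{X'}\big]\leq\frac{s^j}{j!}\exp\big(2Kv^{1-\gamma}+(s(\gamma)-s)v\big).
\]
Since $\gamma$ is arbitrary,
\begin{equation}\label{eq:light}
\limsup_n\P(T=j,\ X'\geq v-j-2)\leq\frac{(sv)^j}{j!}\,v^{-v}e^{o(v)}\qquad\text{as }v\to\infty,
\end{equation}
uniformly in $j$. The variable $T$ is tight. By \eqref{eq:info} with $w=v-1$, the event $N_1(f)=v$ implies $X'\geq v-T-2$, outside an event of probability $o(1)$.

We next gain a factor of $1/k!$, where $k=\min(v,\lfloor j/4\rfloor)$. We may assume $k\geq1$ and $s>0$. Then the conditional law $\mu'$ of a heavy coefficient is bounded by $q^{-1+o(1)}$. Put $\phi(z)=|\sum_a\mu'(a)e_p(\Tr(az))|$, where $\Tr$ is the trace from $\F_q$ to $\F_p$. By Parseval's identity $\sum_z\phi(z)^2\leq q^{o(1)}$. So the set
\[
\Gamma=\{0,1\}\cup\{z\in\F_q:\phi(z)\geq q^{-1/(8k)}\}
\]
has size at most $q^{1/(4k)+o(1)}$.

Call $(\alpha_1,\dots,\alpha_k)\in\F_q^k$ \emph{generic} if, for all $0\leq a_0<\dots<a_k\leq n$ and all nonzero $\mathbf z\in\Gamma^{k+1}$, the matrix with rows $\mathbf z$ and $(\alpha_l^{a_0},\dots,\alpha_l^{a_k})$, $l\leq k$, is nonsingular. Each of these determinants is a nonzero polynomial in the $\alpha_l$ of degree at most $kn$. By the Schwartz--Zippel lemma, at most $q^{k-1/2+o(1)}$ tuples are not generic. So with probability $1-o(1)$, all $k$-tuples of distinct nonzero roots in $\F_q$ are generic. This holds first in the independent model, and then for $f$ by the assumed convergence.

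Condition on the positions of the $j$ heavy coefficients and on the values of the others. Take a generic tuple, and for $\beta\in\F_q^k$ put $z_a=\sum_l\beta_l\alpha_l^a$. Taking $\mathbf z$ to be a unit vector in the definition shows that any $k$ of the $z_a$ determine $\beta$. It follows that if $\beta\neq0$, then among any $k+1$ of the $z_a$ there is one outside $\Gamma$. Use $k+1$ heavy positions for this, and apply Cauchy--Schwarz to two further groups of $k$ heavy positions. By Fourier inversion,
\[
\big|q^k\P\big(f(\alpha_1)=\dots=f(\alpha_k)=0\big)-1\big|\leq q^{-1/(8k)}\Big(\sum_z\phi(z)^2\Big)^k=o(1).
\]
The conditional mean number of generic $k$-tuples of roots is thus at most $1+o(1)$. If $N_1(f)=v$ and all the tuples are generic, there are at least $k!$ of them. By Markov's inequality and \eqref{eq:light},
\[
\frac1{e\,v!}=\lim_n\P(N_1(f)=v)\leq v^{-v}e^{o(v)}\sum_{j\geq0}\frac{(sv)^j}{j!\,\min(v,\lfloor j/4\rfloor)!}.
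\]
For every $\rho>0$ we have $1/\lfloor j/4\rfloor!\leq C_\rho\rho^j$, so the sum is at most $C_\rho e^{\rho sv}+e^{sv}/v!$. The right side is therefore at most $v^{-v}e^{o(v)}$. The left side is $v^{-v}e^{v-o(v)}$, a contradiction for large $v$.
\end{proof}

\subsection{Consequences}
\begin{proof}[Proof of Theorem \ref{thm:threshold} and Corollary \ref{cor:counts}]
We may assume that $\kappa<\frac12$ and that $n$ is large. The first equivalence in Theorem \ref{thm:threshold} follows from Theorems \ref{thm:upper} and \ref{thm:lower}. Now apply Theorem \ref{thm:upper} with $n-1$ in place of $n$, with $\mu$ uniform, and with $g=x^n$. This gives
\[
d_{TV}(\bv_N(\overline f),\bZ_N)\ll e^{-c\sqrt{n/N}}+n^{-\frac12+\kappa}.
\]
The second equivalence follows. So does Corollary \ref{cor:counts}, because $H\geq\eta_0$ and the counts are functions of $\bv_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mixing}]
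The distance to the uniform law does not depend on $X_0$ and does not increase with $m$. If $X_0=0$, then $X_{n+1}$ has the law of $f(\alpha)$. Take $\kappa=\frac14$, $N=1$ and an even integer $k\geq k_*$. Let $n=\lceil C'\log q/H\rceil\geq C'$, where $C'$ is large in terms of $k$ and $\eta_0$. Then Proposition \ref{prop:equi} applies, and $\cD_0$ contains every non-exceptional prime $x-\alpha$. For such $\alpha$, the distance from $f(\alpha)$ to uniform is at most $e^{-k}+q\Delta(\nu;x-\alpha)$. By Lemma \ref{lem:exceptional}, the mean distance over $\alpha\in\F_q^\times$ is at most
\[
e^{-k}+2n^{-k}+O\big((\eta_0n)^{-1/4}\big).
\]
Choose $k$ and then $C'$ so that this is less than $\delta^2$, and apply Markov's inequality.
\end{proof}

\end{document}
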